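\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Thm*}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ga}{\alpha}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\Lambda}
\newcommand{\gd}{\delta}
\newcommand{\gD}{\Delta}
\newcommand{\hy}{\hat{y}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\KR}{\mathrm{KR}}

\title[Cluster structures on KR modules]
{Cluster structures on Kirillov-Reshetikhin modules\\ and affine Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

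\begin{document}

\begin{abstract}
For every nontwisted affine type and every node, we prove that the duals of the graded Kirillov-Reshetikhin modules form an upper cluster algebra with exactly one frozen variable for each node of the affine Dynkin diagram. The same holds for tensor products of these modules, and for the Cox ring of every spherical Schubert variety in the affine Grassmannian.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a nontwisted affine Lie algebra with nodes $0,1,\ldots,n$, and $\fg_0$ its underlying simple Lie algebra.
The Kirillov-Reshetikhin (KR) module $W^{r,s}$ over $U_q'(\fg)$ has a graded limit $\KR^{r,s}$, which is a module over the current algebra $\fg_0[t]$ (see \cite{C,CM,DK,Ke}).
The duals of these limits form a commutative algebra
\[ R^r=\bigoplus_{s\ge0}(\KR^{r,s})^*, \]
on which all the Chevalley generators of $\fg$, including $e_0$ and $f_0$, act by derivations.

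The conjecture of \cite{HKOTY} that $W^{r,s}$ has a crystal base predicts that these modules carry a combinatorial structure in which $0$ is on the same footing as the other nodes.
The cases treated in \cite{OS,N,BS,NS} require calculations depending on the type, and the uniform model of \cite{JS} concerns nodes for which $W^{r,s}$ is simple over $U_q(\fg_0)$.
In type $A_n^{(1)}$ there is a geometric structure with this symmetry.
There $R^r$ is the homogeneous coordinate ring of a Grassmannian, and Scott \cite{Sc} proved that it is a cluster algebra.
Its frozen variables are the $n+1$ cyclically consecutive Pl\"ucker coordinates, one for each node of the \emph{affine} diagram.
The same coordinates underlie the geometric lifting of KR crystals in \cite{Fri}.
For a general node $\KR^{r,s}$ is reducible over $\fg_0$, and $R^r$ is the Cox ring of a singular Schubert variety in the affine Grassmannian.

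The purpose of this paper is to construct such a cluster structure uniformly, for all nontwisted types and all nodes.
Let $X_\gl$ be the spherical Schubert variety attached to a dominant coweight $\gl$ of $\fg_0$.

\begin{Thm*}
 Let $\gl_1,\ldots,\gl_N$ be nonzero dominant coweights, and assume either that $N=1$ or that all of them are fundamental.
 Let the loop algebra act on $X_{\gl_1}\times\cdots\times X_{\gl_N}$ through distinct spectral parameters $z_1,\ldots,z_N\in\C^\times$.
 Then the Cox ring of this product is an upper cluster algebra with exactly $n+1$ frozen variables $\tau_0,\ldots,\tau_n$, and these satisfy $f_j\tau_i=0$ for $j\ne i$.
 In particular this holds for $R^r$, and for
 \[ \bigoplus_{s_1,\ldots,s_N\ge0}\big(\KR^{r_1,s_1}\otimes\cdots\otimes\KR^{r_N,s_N}\big)^*. \]
\end{Thm*}

Frozen variables are not inverted, and exchange relations may contain nonzero scalars; for $R^r$ the scalars can be removed.
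In types $D$ and $E$ we also write down the quiver of $R^r$.
It is the usual quiver of a reduced word of a translation, together with one new mutable vertex of valency at most four.

Cluster structures are known on Kac-Moody Schubert cells \cite{GLS2,GY} and Richardson varieties \cite{BY}.
The methods of \cite{GLS1,Kad,Fra} lift the structure of a cell to a cluster subalgebra of a Cox ring, in which the divisors at infinity of the cell become frozen.
When $N=1$ and $\gl_1$ is minuscule, our seed can be chosen of this kind.
In general the divisors at infinity are moved by too many Chevalley generators, and we have to show that they are \emph{mutable}.
Related cluster structures appear on $K$-theoretic Coulomb branches \cite{SS}, but we do not use them.

We should also say what is not proved.
We work at $q=1$, and obtain no new case of the existence of crystal bases.
We do not treat twisted types.
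We do not decide whether the cluster algebra equals the upper one, nor whether the seeds attached to different extremal weights are mutation equivalent.

The initial cluster consists essentially of matrix coefficients of a vertex operator; for the role of such operators in the theory of perfect crystals see \cite{KMN}.
These coefficients identify a chart around each extremal weight with a Schubert cell of the affine flag variety, as Snider \cite{Sn} did for Grassmannians.
The exchange relations at infinity seem difficult to compute directly.
Instead we show that the standard $2$-form of the cell (see \cite{GSV,GLSB}) does not depend on the chart.
It then has no residue at infinity, and this forces the missing relations.

Subsections \ref{sub:affine} and \ref{sub:cluster} fix the notation, and Subsection \ref{sub:criterion} gives a criterion for a ring to be an upper cluster algebra.
The varieties and the vertex operator are introduced in Subsections \ref{sub:Schubert} and \ref{sub:vertex}.
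The main theorem is formulated in Subsection \ref{sub:main}, and Subsection \ref{sub:reduction} reduces it to a proposition on two differential forms.
Subsection \ref{sub:equalities} prepares some equalities, and Subsections \ref{sub:chart} and \ref{sub:infinity} prove the proposition.
The quiver is computed in Subsection \ref{sub:quiver}.

\section{Preliminaries}

\subsection{Affine Lie algebra}\label{sub:affine}

Let $G$ be the simply connected complex group with Lie algebra $\fg_0=\fn^-\oplus\fh_0\oplus\fn^+$.
Denote by $x_\ga$ the root vectors, $\theta$ the highest root, $\varpi_r$ the fundamental weights, and $W_0$ the Weyl group.
The invariant form is normalized by $(\theta,\theta)=2$.
We realize $\fg$ as $\fg_0[z^{\pm1}]\oplus\C K\oplus\C d$, as in \cite{Kac}.
It has Chevalley generators $e_i,f_i,h_i$ for $i\in I=\{0,\ldots,n\}$, with $e_0=x_{-\theta}\otimes z$.
Let $\gL_i$ be its fundamental weights, $W$ its Weyl group, and $\Phi^+$ its set of positive roots.
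Set
\[ c_{ij}=\langle h_i,\ga_j\rangle,\qquad \epsilon_i=(h_i,h_i)/2,\qquad\text{so that}\quad \epsilon_jc_{ij}=\epsilon_ic_{ji}. \]
We write $\doteq$ for equality up to a nonzero scalar.

Let $\cV=\bigoplus V(\gL)$ be the sum of the integrable highest weight modules with $\gL\in\sum_i\Z_{\ge0}\gL_i$.
The projections $V(\gL)\otimes V(\gL')\to V(\gL+\gL')$ make it a commutative algebra, in which the highest weight vectors satisfy $u_\gL u_{\gL'}=u_{\gL+\gL'}$, and $\fg$ acts on it by derivations.
Taking coefficients of the $u_\gL$ gives an algebra homomorphism $u^*\colon\cV\to\C$.
For $w\in W$ we denote by $\dot w$ its standard lift, and by $u_{w\gL}\in V(\gL)$ a nonzero vector of weight $w\gL$.

\subsection{Upper cluster algebras}\label{sub:cluster}

A \emph{seed} in a field of rational functions over $\C$ consists of free generators $x_a$ of the field, each called mutable or frozen, and of monomials
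\[ \hy_k=c_k\prod_a x_a^{b_{ak}}\qquad(c_k\in\C^\times,\ b_{ak}\in\Z) \]
indexed by the mutable $k$.
We require positive numbers $d_k$ with $d_kb_{jk}=-d_jb_{kj}$ for mutable $j,k$.
Writing $[b]_+=\max\{b,0\}$, the mutation at $k$ is given by
\begin{equation}\label{eq:mutation}
 x_k'=\frac{1+\hy_k}{x_k}\prod_ax_a^{[-b_{ak}]_+},\quad \hy_k'=\hy_k^{-1},\quad
 \hy_j'=\hy_j\hy_k^{[b_{kj}]_+}(1+\hy_k)^{-b_{kj}}\ \ (j\ne k).
\end{equation}
The matrix $(b_{ak})$ undergoes the usual mutation \cite{FZ}, which preserves the $d_k$ and the greatest common divisor of each column.
The \emph{upper cluster algebra} is the intersection, over all seeds obtained by mutations, of the rings
\[ \C[x_k^{\pm1}\ (k\text{ mutable}),\ x_a\ (a\text{ frozen})]. \]
If the columns are linearly independent, we can make all $c_k$ equal to $1$ by rescaling the variables.

\subsection{Criterion for being an upper cluster algebra}\label{sub:criterion}

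The following is a variant of the codimension two argument of \cite{BFZ,FP,GHK}, adapted to matrices that need not have full rank.

\begin{Prop}\label{Prop:criterion}
 Let $Z$ be a homogeneous space of a connected linear algebraic group, and $R=\C[Z]$.
 Assume that a seed in $\C(Z)$ satisfies the following.
 \begin{enumerate}
  \item[(C1)] The $\dv x_a$ are distinct prime divisors, and $R[x_a^{-1}]_a=\C[x_a^{\pm1}]_a$.
  \item[(C2)] The divisor of $\Omega=\bigwedge_a\dlog x_a$ is $-\sum_{a\text{ frozen}}\dv x_a$.
  \item[(C3)] For mutable $k$, the column $(b_{ak})_a$ is primitive and $\hy_k=-1$ on $\dv x_k$.
  \item[(C4)] If $\sum_kd_k\gamma_k\dlog\hy_k=0$ with $\gamma_k\in\Z$, then the vector field $\sum_k\gamma_kx_k\partial/\partial x_k$ is invariant under the group. Here $k$ runs over the mutable indices, and the $d_k$ are taken rational.
 \end{enumerate}
 Then every mutation of the seed satisfies these conditions, and $R$ is the upper cluster algebra.
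 Moreover, for mutable $k$, a Laurent polynomial in the $x_a$ $(a\neq k)$ vanishing on $\dv x_k$ is divisible by $1+\hy_k$.
\end{Prop}

\begin{proof}
 If $a$ is frozen, the residue of $\Omega$ along $\dv x_a$ is nonzero. Hence the other variables are algebraically independent on this divisor.

 Fix a mutable $k$, and let $S$ be the set of mutable $j$ with $\hy_j=\hy_k^{\pm1}$.
 Then $\hy_k$ involves no $x_j$ with $j\in S$.
 By (C3) we can complete it to monomial coordinates $\hy_k,t_1,\ldots,t_m$ of the torus with coordinates $x_a$ ($a\notin S$).
 Let $Z'\subseteq Z$ be the open set where these $x_a$ do not vanish.
 The function $v=(1+\hy_k)/\prod_{j\in S}x_j$ is regular on $Z'$, so we have a birational morphism
 \[ Z'\to\operatorname{Spec}A,\qquad A=\C[t_1^{\pm1},\ldots,t_m^{\pm1},\,x_j\ (j\in S),\,v][\hy_k^{-1}]. \]
 We have $\Omega=\pm\hy_k^{-1}\bigwedge\dlog t_i\wedge\bigwedge dx_j\wedge dv$, and $\Omega$ vanishes nowhere on $Z'$.
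 Thus the morphism is \'etale, and therefore an open immersion.
 A prime element of $A$ without zeros on $Z'$ would be a unit of $\C[x_a^{\pm1}]_a$, hence an associate of some $x_j$ with $j\in S$; but these do vanish on $Z'$.
 So $Z'$ meets every prime divisor of $\operatorname{Spec}A$, and $\C[Z']=A$.

 We claim that $S=\{k\}$.
 If $j\in S\setminus\{k\}$, (C4) gives an invariant grading of $R$ in which $x_j,x_k$ have nonzero degrees and the other $x_a$ have degree zero.
 The degrees of $x_j,x_k,v$ add up to zero.
 After changing the sign of the grading, exactly one of the three has positive degree.
 It then divides in $A$ every element of $R$ of positive degree.
 These elements span a nonzero invariant subspace with a common zero, which is impossible on a homogeneous space.
 This proves the claim, and the description of $A$ gives the last assertion.

 By (C3), $x_k'$ belongs to $R$. Suppose that it vanishes on $\dv x_j$ with $j\ne k$.
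 Then $b_{jk}=0$, and $\hy_k=-1$ on $\dv x_j$.
 For frozen $j$ this contradicts the first paragraph.
 For mutable $j$ it implies that $1+\hy_j$ divides $1+\hy_k$, so $j\in S$, again a contradiction.
 Hence $\dv x_k'$ is the closure of the prime divisor $\{v=0\}$ of $Z'$, and it differs from $\dv x_k$.
 As $A[v^{-1}]$ is the Laurent ring of the new seed, (C1) is preserved.
 The form $\Omega$ only changes sign.
 If $b_{kj}>0$ (resp.\ $b_{kj}<0$), then $\hy_k$ is $\infty$ (resp.\ $0$) on $\dv x_j$, and so (\ref{eq:mutation}) preserves (C3).
 A vector $\gamma$ as in (C4) satisfies $\sum_j\gamma_jb_{jk}=0$.
 On replacing $\gamma_k$ by $-\gamma_k+\sum_j[-b_{jk}]_+\gamma_j$, both the sum and the vector field in (C4) are unchanged by (\ref{eq:mutation}).
 This gives a bijection between such vectors for the two seeds, so (C4) is preserved.

 By (C1) and the first paragraph, $R$ is contained in the ring attached to each seed.
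 Conversely, consider a function lying in the rings of a seed and of all its neighbors.
 The first ring allows poles only along the mutable $\dv x_k$, and the $k$-th neighbor excludes a pole there.
\end{proof}

\subsection{Schubert varieties and KR modules}\label{sub:Schubert}

For a dominant coweight $\gl\in\fh_0$, let $X_\gl$ be the closure of the $G[[t]]$-orbit of $t^{-\gl}$ in the affine Grassmannian of the adjoint group.
Set $J_\gl=\{r\ne0\mid\langle\gl,\ga_r\rangle>0\}$.
For $M$ large, the action factors through $\cG=G(\C[t]/t^M)$.
Let $Z_\gl$ be the quotient of $\cG$ by the connected subgroup with Lie algebra
\[ \fk_\gl=\bigoplus_{r\notin J_\gl\cup\{0\}}\C h_r\ \oplus\ t\fh_0[t]\ \oplus\ \bigoplus_\ga x_\ga\otimes t^{[-\langle\gl,\ga\rangle]_+}\C[t] \pmod{t^M}. \]
This is a principal $(\C^\times)^{J_\gl}$-bundle over the orbit.
The orbit is an affine space bundle over a partial flag variety with Picard group $\bigoplus_{r\in J_\gl}\Z\varpi_r$, and its complement in the normal variety $X_\gl$ has codimension at least two.
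Hence $\C[Z_\gl]$ is the Cox ring of $X_\gl$.

The module $\KR^{r,s}$ is generated by a vector of weight $s\varpi_r$, subject to being killed by
\[ \fn^+[t],\quad t\fh_0[t],\quad f_j\ (j\ne0,r),\quad f_r\otimes t,\quad f_r^{s+1}. \]
See \cite{C,CM} for this presentation, and \cite{DK,Ke} for its agreement with the graded limit.
When $\gl$ is the $r$-th fundamental coweight, the first four items generate $\fk_\gl$.
So Frobenius reciprocity gives $\C[Z_\gl]=R^r$.

From now on fix nonzero dominant coweights $\gl_1,\ldots,\gl_N$ and distinct $z_1,\ldots,z_N\in\C^\times$. Set
\[ Z=\prod_aZ_{\gl_a},\quad R=\C[Z],\quad \gl=\sum_a\gl_a,\quad J=\{(r,a)\mid r\in J_{\gl_a}\}. \]
The group $\cG^N$ acts transitively on $Z$, and commutes with the \emph{scaling} action of $(\C^\times)^J$.
Taylor expansion at the points $z_a$ maps $\fg_0[z]$ and $\fg_0[z^{\pm1}]$ onto the Lie algebra of $\cG^N$.
Let $o\in Z$ be the base point.

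For $y\in W_0$ and $j=(r,a)\in J$, let $p^y_j\in R$ be the extremal Pl\"ucker coordinate of weight $y\varpi_r$ on the $a$-th factor.
That is, $p_j^y(g\cdot o)$ is the coefficient of $\dot yv_{\varpi_r}$ in $g_a(0)v_{\varpi_r}$, where $v_{\varpi_r}$ is a highest weight vector for $G$.
Each $\dv p^y_j$ is prime, being the preimage of a Schubert divisor.
Denote by $Z^y$ the open set where $p_j^y\neq0$ for all $j\in J$.

\subsection{Vertex operator}\label{sub:vertex}

There is an automorphism of $[\fg,\fg]$ with
\[ x_\ga\otimes f\mapsto x_\ga\otimes f\prod_a(-z_a/z)^{\langle\gl_a,\ga\rangle},\qquad
   h\otimes z^k\mapsto h\otimes z^k-\gd_{k0}(h,\gl)K . \]
It is a product of a torus element, a Weyl group element and a diagram automorphism.
Hence it is conjugation by an algebra automorphism $T$ of $\cV$.
Define a permutation $i\mapsto i'$ of $I$ by $TV(\gL_i)=V(\gL_{i'})$.
Following \cite{FK}, set
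\[ Y=E^-TE^+,\qquad E^\pm=\exp\Big(\mp\sum_a\sum_{k>0}\frac1k\,\gl_a\otimes(z/z_a)^{\pm k}\Big). \]
This maps $V(\gL)$ to the completion of $TV(\gL)$ with respect to the degree.

\begin{Lem}\label{Lem:vertex}
 There is an algebra homomorphism $\varphi\colon\cV\to R$ such that
 \[ \varphi(v)(g\cdot o)=u^*(gYg^{-1}v) \]
 for every product $g$ of exponentials of real root vectors.
 The scaling degree of $\varphi(V(\gL))$ is $\langle K,\gL\rangle(m_j)_{j\in J}$, where $m_{(r,a)}=(h_r,\gl_a)>0$.
\end{Lem}

\begin{proof}
 Suppose that $f\prod_a(z-z_a)^{\langle\gl_a,\ga\rangle}$ is a Laurent polynomial, as is $f$.
 Conjugation by $TE^+$ and conjugation by $(E^-)^{-1}$ both multiply $x_\ga\otimes f$ by $\prod_a(1-z_a/z)^{\langle\gl_a,\ga\rangle}$.
 Hence $[x_\ga\otimes f,Y]=0$.
 The Heisenberg relations give
 \[ [h\otimes f,Y]=\sum_af(z_a)(h,\gl_a)KY\qquad(h\in\fh_0,\ f\in\C[z^{\pm1}]). \]
 So $Y|_{V(\gL)}$ generates, under commutators, a module over the Lie algebra of $\cG^N$, and it is killed by $\bigoplus_a\fk_{\gl_a}$.

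 Its components between the finite-dimensional graded pieces are $\fg_0$-highest weight vectors of one and the same weight.
 Therefore a power of each $f_r$ ($r\ne0$) kills it.
 Separating weights for $\fh_0^N$, the same holds for the copy of $f_r$ in each of the $N$ factors.
 The module is thus a quotient of a tensor product of graded local Weyl modules, which are finite-dimensional \cite{CP}.
 Hence it integrates to $\cG^N$, and $\varphi(v)$ is a well-defined regular function on $Z$ of the stated degree.

 Finally, $u^*g$ vanishes on all but finitely many graded pieces of each $V(\gL)$.
 Since $g,T,E^\pm$ and $u^*$ are multiplicative, so is $\varphi$.
\end{proof}

Set $\gD_{w\gL}=\varphi(u_{w\gL})$ and $\tau_i=\gD_{\gL_i}$.
Since $f_ju_{\gL_i}=0$ for $j\ne i$, and $u^*e_j=0$ on $V(\gL_{i'})$ for $j\neq i'$, we have
\begin{equation}\label{eq:invariance}
 f_j\tau_i=0\quad(j\ne i),\qquad e_j\tau_i=0\quad(j\ne i').
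\end{equation}

\section{Main theorem}

\subsection{Statement of the main theorem}\label{sub:main}

Hereafter we assume that \emph{$N=1$, or all $\gl_a$ are fundamental}.
Fix $y\in W_0$, and set $\mu=y\gl$, $p_j=p_j^y$ and $P=\prod_jp_j^{m_j}$.
Let $t_\mu$ be the translation
\[ t_\mu(\ga+k\gd)=\ga+(k+\langle\mu,\ga\rangle)\gd, \]
and let $w\in W$ be determined by $w\Phi^+=t_\mu\Phi^+$.
Its length is $\ell=\sum_{\ga>0}\langle\gl,\ga\rangle$, the dimension of $\prod_aX_{\gl_a}$.
Choose a reduced expression $w=s_{i_1}\cdots s_{i_\ell}$, and set
\[ w_k=s_{i_1}\cdots s_{i_k}\ \ (0\le k\le\ell),\qquad D_k=\gD_{w_{k-1}\gL_{i_k}}\ \ (1\le k\le\ell). \]
We will see that $D_k\ne0$.
Let $x_k$ be the quotient of $D_k$ by the largest monomial in the $p_j$ dividing it in $R$.

\begin{Thm}\label{Thm:main}
 The functions $x_1,\ldots,x_\ell$ and $p_j$ $(j\in J)$ form the cluster of a seed whose upper cluster algebra is $R$.
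 Up to scalars, its frozen variables are $\tau_0,\ldots,\tau_n$.
 Every cluster variable belongs to $R$ and has a prime divisor.
 If $|J|=1$, the exchange matrix has full rank.
\end{Thm}

For example, take $N=1$ and the short node $2$ of $G_2^{(1)}$, which is the node studied in \cite{N}.
Then $\bigoplus_s(\KR^{2,s})^*$ has eight mutable variables in each seed, and frozen variables in degrees $s=3,6,3$.

For $A_1^{(1)}$, $N=2$ and $y=1$, we have $R=\C[p_1,p_1',p_2,p_2']$.
We may normalize $\tau_0=p_1p_2'-p_2p_1'$ and $\tau_1=z_1p_1p_2'-z_2p_2p_1'$.
The spectral parameters then appear in the exchange relations
\[ p_1p_2'\doteq\tau_1-z_2\tau_0,\qquad p_2p_1'\doteq\tau_1-z_1\tau_0. \]

\subsection{Reduction to properties of two differential forms}\label{sub:reduction}

Let $k^+$ and $k^-$ be the next and the previous positions of the letter $i_k$ in the word, when they exist.
We write $D_{k^+}=\gD_{w_k\gL_{i_k}}$ even if $k^+$ does not exist.
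If $k^-$ does not exist, then $D_k=\tau_{i_k}$.
Set
\[ M_i(v)=\prod_{j\ne i}\gD_{v\gL_j}^{-c_{ji}}\ \ (v\in W),\qquad M_k^\circ=M_{i_k}(w_k),\qquad \eta_k=\frac{D_kD_{k^+}}{M_k^\circ}, \]
and
\[ \omega=\sum_{k=1}^\ell\epsilon_{i_k}\dlog\frac{D_k}{D_{k^+}}\wedge\dlog\eta_k,\qquad
   \Omega=\bigwedge_{j\in J}\dlog p_j\wedge\bigwedge_{k=1}^\ell\dlog D_k . \]
We call a vector field $\xi$ \emph{toric} if all $\xi\log p_j$ and $\xi\log D_k$ are constant.

\begin{Prop}\label{Prop:forms}\
 \begin{enumerate}
  \item[(i)] The $D_k$ define distinct prime divisors of $Z^y$. The $p_j$ and $D_k$ identify the complement of these divisors with a torus.
  \item[(ii)] Each $\dv\tau_i$ is a prime divisor of $Z$.
  \item[(iii)] Let $\xi$ be a toric vector field with $\iota_\xi\omega=0$ and $\xi\tau_i=0$ for all $i$. Then $\xi$ is an infinitesimal scaling, and $\xi P=0$.
  \item[(iv)] $\dv\Omega=-\sum_i\dv\tau_i$.
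  \item[(v)] $\omega$ is regular outside $\bigcup_i\dv\tau_i$.
 \end{enumerate}
\end{Prop}

Let us deduce Theorem \ref{Thm:main} from this.
Denote the functions $x_k,p_j$ uniformly by $x_a$.
They satisfy (C1) by (i).
The poles of $\Omega$ are simple and lie on the $\dv x_a$.
So by (ii) and (iv), the $\tau_i$ are scalar multiples of $n+1$ distinct $x_a$.
We declare these frozen, and then (C2) holds.

The form $\omega$ is an integral combination of the $\dlog x_a\wedge\dlog x_b$.
For mutable $a$, its contraction with $x_a\partial/\partial x_a$ is nonzero by (iii), because a nonzero infinitesimal scaling that fixes $P$ moves at least two of the $p_j$.
Hence we can write
\begin{equation}\label{eq:column}
 \iota_{x_a\partial/\partial x_a}\omega=d_a\dlog\hy_a,
\end{equation}
where $d_a\in\Z_{>0}$ and $\hy_a$ is a monomial with primitive exponent.
The exponents are skew-symmetrized by the $d_a$.

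The restriction of (\ref{eq:column}) to $\dv x_a$ is the residue of $\omega$, which is zero by (v).
Thus $\hy_a$ is a nonzero constant on $\dv x_a$, and we choose its scalar factor so that this constant is $-1$.
This is (C3).
The hypothesis of (C4) says that $\iota_\xi\omega=0$ for the vector field in question, so (C4) follows from (iii).
When $|J|=1$, (iii) also shows that the matrix has full rank.
Proposition \ref{Prop:criterion} now gives the theorem.

\subsection{Collection of equalities}\label{sub:equalities}

We first compute the matrix coefficients on $Z^y$.

\begin{Lem}\label{Lem:chart}
 There is an isomorphism $Z^y\cong(\C^\times)^J\times\C^\ell$, with coordinates $p_j$ and $b_1,\ldots,b_\ell$, such that for $0\le k\le\ell$
 \[ \gD_{w_k\gL}\doteq P^{\langle K,\gL\rangle}\,u^*\big(\exp(b_\ell e_{i_\ell})\dot s_{i_\ell}^{-1}\cdots\exp(b_{k+1}e_{i_{k+1}})\dot s_{i_{k+1}}^{-1}u_\gL\big). \]
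 In particular $\gD_{w\gL}\doteq P^{\langle K,\gL\rangle}$.
\end{Lem}

\begin{proof}
 We use twice the following fact: a $\C^\times$-equivariant morphism between affine spaces with positive weights is an isomorphism if its differential at the origin is.
 The action will be the one given by a multiple of $-\mu$.

 Let $U$ be the unipotent group whose roots are the negative roots in $w\Phi^+$.
 These are of the form $\ga+m\gd$ with $\langle\mu,\ga\rangle<0$, where $m$ runs over $-\langle\mu,\ga\rangle$ consecutive integers.
 The corresponding $z^m$ form a basis of $\C[z^{\pm1}]/\prod_a(z-z_a)^{-\langle y\gl_a,\ga\rangle}$.
 Hence $g\mapsto g\dot y\cdot o$ is an isomorphism from $U$ onto the affine space $\{p_j=1\ (j\in J)\}$.

 The operator $\dot yY\dot y^{-1}$ has the form $E^-TE^+$ with $y\gl_a$ in place of $\gl_a$.
 We have $u^*gE^-=u^*$ for $g\in U$, and $u^*T\doteq u^*\dot w^{-1}$ on $V(\gL)$. Therefore
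 \[ \gD_{w_k\gL}(g\dot y\cdot o)\doteq u^*(\dot w^{-1}E^+g^{-1}u_{w_k\gL}). \]
 Conjugation by $E^+$ multiplies each $x_\ga\otimes z^m$ by a power series in $z$ with constant term $1$.
 So we can write $E^+g^{-1}(E^+)^{-1}=g'g''$, where $g'\in U$ and $g''$ involves only roots in $\Phi^+\cap w\Phi^+$.
 The differential of $g\mapsto g'$ is triangular with diagonal entries $-1$, so this map is an automorphism of the variety $U$.
 Since $\Phi^+\cap w\Phi^+\subseteq w_k\Phi^+$, both $g''$ and $E^+$ fix $u_{w_k\gL}$.
 We are left with $u^*(\dot w^{-1}g'\dot w_ku_\gL)$.

 Now use the standard coordinates
 \[ \dot w^{-1}g'=\exp(b_\ell e_{i_\ell})\dot s_{i_\ell}^{-1}\cdots\exp(b_1e_{i_1})\dot s_{i_1}^{-1}. \]
 The factors with indices $k,\ldots,1$ send $\dot w_ku_\gL$ to $u_\gL$.
 The power of $P$ is given by Lemma \ref{Lem:vertex}.
\end{proof}

Next is a form of the exchange relation for minors (compare \cite{BFZ}).

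\begin{Lem}\label{Lem:exchange}
 If $v,v'\in W$ satisfy $v\gL_i=v'\gL_i$, then
 \[ \gD_{vs_i\gL_i}M_i(v')\doteq\gD_{v's_i\gL_i}M_i(v)\pmod{\gD_{v\gL_i}R}. \]
\end{Lem}

\begin{proof}
 By Lemma \ref{Lem:vertex} it is enough to prove the corresponding congruence in $\cV$, and there we may assume $v=1$.
 Set $\gL=-\sum_{j\neq i}c_{ji}\gL_j$.
 Let $\mathfrak l$ be the finite-dimensional semisimple algebra generated by $e_j,f_j$ ($j\ne i$); then $v'$ lies in its Weyl group.
 Grade $\fg$ and $V(\gL)$ by the number of occurrences of $f_i$.
 Let $\mathfrak u$ be the part of $\fg$ of degree one, and $V_0,V_1$ the parts of $V(\gL)$ of degrees zero and one.

 The simple $\mathfrak l$-modules $\mathfrak u$ and $V_0$ are isomorphic through $f_i\mapsto u_\gL$.
 It suffices to show that
 \[ \mathfrak u\otimes V_0\to\cV/u_{\gL_i}\cV,\qquad f\otimes u\mapsto(fu_{\gL_i})u \]
 kills the skew-symmetric tensors.

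 Let $\{f_\beta\}$ be a basis of $\mathfrak u$, and $\{e_\beta\}$ the dual basis in degree $-1$.
 Multiplication $V(\gL_i)\otimes V(\gL)\to\cV$ turns the split Casimir operator into a scalar.
 Applied to $u_{\gL_i}\otimes u$ with $u\in V_1$, this gives $\sum_\beta(f_\beta u_{\gL_i})(e_\beta u)\in u_{\gL_i}\cV$.
 So our map kills the image of the $\mathfrak l$-linear map $u\mapsto\sum_\beta f_\beta\otimes e_\beta u$.
 The latter is injective because $V(\gL)$ is simple.
 By the defining relations of $V(\gL)$ \cite[Corollary 10.4]{Kac}, $V_1$ is the quotient of $\mathfrak u\otimes V_0$ by the Cartan component, which is generated by $f_i\otimes u_\gL$.
 This component is symmetric and has multiplicity one.
 Hence the image is its unique complement, and contains all skew-symmetric tensors.
\end{proof}

Finally we compute contractions of $\omega$.
Set $\bar D_k=D_k/P^{\langle K,\gL_{i_k}\rangle}$, and similarly $\bar D_{k^+}$ and $\bar\tau_i$.
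Lemma \ref{Lem:chart} gives
\begin{equation}\label{eq:triangular}
 \bar D_k\doteq b_k\bar D_{k^+}+C_k,\qquad \bar D_{k^+},C_k\in\C[b_{k+1},\ldots,b_\ell],
\end{equation}
where $\bar D_{k^+}\doteq1$ if $k^+$ does not exist.
So the $p_j$ and $D_k$ freely generate $\C(Z)$.
Let $\partial_k=D_k\partial/\partial D_k$ in these coordinates, and put $i=i_k$.

In $\iota_{\partial_k}\omega$, the $k$-th term of $\omega$ contributes $\epsilon_i\dlog(D_{k^+}^2/M_k^\circ)$, and the $k^-$-th term contributes $\epsilon_i\dlog(M^\circ_{k^-}/D_{k^-}^2)$.
An intermediate term $l$, with $i_l=j$, contributes $-\epsilon_ic_{ji}\dlog(D_l/D_{l^+})$.
The intermediate terms add up to $\epsilon_i\dlog(M^\circ_{k^-}/M^\circ_k)$, with $M_i(1)$ in place of $M_{k^-}^\circ$ if $k^-$ does not exist. Hence
\begin{equation}\label{eq:contraction}
 \iota_{\partial_k}\omega=
 \begin{cases}
  2\epsilon_i\dlog(\eta_k/\eta_{k^-})&\text{if $k^-$ exists},\\
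  2\epsilon_i\dlog(D_{k^+}/M^\circ_k)+\epsilon_i\dlog M_i(1)&\text{otherwise}.
 \end{cases}
\end{equation}

\subsection{Proof on a single chart}\label{sub:chart}

In this subsection we prove Proposition \ref{Prop:forms} (i)--(iii), and the restrictions of (iv) and (v) to $Z^y$.

If $k^-$ exists, Lemma \ref{Lem:exchange} for $w_{k^-}$ and $w_{k-1}$ reads
\begin{equation}\label{eq:congruence}
 D_{k^-}M^\circ_k\doteq D_{k^+}M^\circ_{k^-}\pmod{D_k}.
\end{equation}
We show by descending induction that the polynomials $\bar D_l$ are irreducible.
They are pairwise nonproportional by (\ref{eq:triangular}).
If $l^+$ does not exist, irreducibility is clear.
Otherwise put $k=l^+$.
On $Z^y$, the right-hand side of (\ref{eq:congruence}) is a unit times a product of $D_m$ with $m>l$, $m\ne k$.
So the irreducible polynomial $\bar D_k$ does not divide $\bar D_l$, and (\ref{eq:triangular}) shows that $\bar D_l$ is irreducible.
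Solving (\ref{eq:triangular}) for the $b_k$ completes the proof of (i).

It follows from (\ref{eq:triangular}) that
\begin{equation}\label{eq:volume}
 \Omega\doteq\frac{\bigwedge_j\dlog p_j\wedge db_1\wedge\cdots\wedge db_\ell}{\bar\tau_0\cdots\bar\tau_n},
\end{equation}
which is (iv) on $Z^y$.
By (\ref{eq:congruence}), $\eta_k/\eta_{k^-}$ is constant on the divisor of $D_k$ in $Z^y$.
So (\ref{eq:contraction}) shows that $\omega$ has no residue there.
Its poles are logarithmic, and (v) follows on $Z^y$.

Next let $\xi$ be a toric vector field killing all $\tau_i$, and set $n_k=\xi\log\eta_k$.
By (\ref{eq:contraction}),
\begin{equation}\label{eq:difference}
 \omega(\partial_k,\xi)=2\epsilon_{i_k}(n_k-n_{k^-}),
\end{equation}
where $n_{k^-}=0$ if $k^-$ does not exist.
If $\iota_\xi\omega=0$, then all $n_k$ vanish.
By induction on $k$, $\xi$ kills every $\gD_{w_k\gL_i}$.
Thus it kills $P$ and all $D_k$, hence all $b_k$. This proves (iii).

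Assertion (ii) does not involve $y$, so take $y=1$.
The function $\tau_i$ has positive scaling degree, and it is either one of the $D_k$ or a scalar multiple of a power of $P$.
If no $p_j$ divides it, we are done by (i).
Suppose that $p=p_{(r,a)}$ divides it.
The divisor of $p$ is stable under neither $\exp(\C e_r)$ nor $\exp(\C f_0)$.
A connected group fixing $\tau_i$ preserves each component of its divisor, so (\ref{eq:invariance}) forces $i=0$ and $i'=r$.

Then $\tau_0$ and $p$ both transform by the character $\varpi_r$ of the maximal torus of $G$, and both are killed by $f_1,\ldots,f_n,e_0$.
Hence $\tau_0/p$ is invariant under a Borel subgroup of $G$, and so under $G$.
It is also killed by $e_0$, hence by $\fg_0[z]$, and therefore it is constant.
This proves (ii).

\subsection{Proof along the divisors at infinity}\label{sub:infinity}

It remains to prove (iv) and (v) at the generic point of each $\dv p_{(r,a)}$.
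This point lies in $Z^{ys_r}$.
Let $\omega',\Omega',p'_j$ be attached to $ys_r$ and to any reduced expression of the corresponding element of $W$.
In view of the previous subsection, the following lemma finishes the proof.

\begin{Lem}
 We have $\omega=\omega'$ and $\Omega\doteq\Omega'$.
\end{Lem}

\begin{proof}
 Let $O=Z^y\cap Z^{ys_r}$, and set $\zeta_a=p'_{(r,a)}/p_{(r,a)}$ for those $a$ with $(r,a)\in J$.
 The remaining $p'_j$ are proportional to $p_j$.
 Each $\zeta_a$ is the coordinate of the root $-y\ga_r$ at $t=0$ in the $a$-th factor.
 So $O$ is the product of an affine space and a torus with coordinates $p_j,\zeta_a$.

 We claim that $\omega-\omega'$ is regular on $O$.
 A pole can occur only along some $\dv\tau_i$ meeting $O$.
 Then the letter $i$ occurs in both words.
 Let $v,v'\in W$ be the products of the letters preceding its first occurrences.
 By (\ref{eq:contraction}), the residue of $\omega-\omega'$ is the restriction of
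 \[ 2\epsilon_i\dlog\frac{\gD_{vs_i\gL_i}M_i(v')}{\gD_{v's_i\gL_i}M_i(v)}. \]
 None of the factors vanishes on $\dv\tau_i$, by (i).
 As $v\gL_i=v'\gL_i=\gL_i$, the residue is zero by Lemma \ref{Lem:exchange}. The claim follows.

 Compactify $O$ by a product of projective lines.
 The form $\omega-\omega'$ is an integral combination of forms $\dlog f\wedge\dlog g$, so it has logarithmic poles at the boundary.
 Hence it has constant coefficients in $\dlog p_j$ and $\dlog\zeta_a$.
 These coefficients are iterated residues, and so they are integers.
 The functions $D_k/D_{k^+}$ and $\eta_k$ are invariant under scaling, since $\langle K,\ga_i\rangle=0$.
 So $\omega$ and $\omega'$ are annihilated by all infinitesimal scalings, and
 \[ \omega-\omega'=\sum_{a<b}\kappa_{ab}\dlog\zeta_a\wedge\dlog\zeta_b,\qquad\kappa_{ab}\in\Z. \]

 By (\ref{eq:volume}), $\Omega/\Omega'$ is a unit on $O$.
 It is invariant under scaling and under the maximal torus of $G$. Hence
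 \[ \Omega/\Omega'\doteq\prod_a\zeta_a^{\kappa_a},\qquad\kappa_a\in\Z,\quad\sum_a\kappa_a=0. \]
 If $N=1$, the lemma is proved.

 Otherwise all the $\gl_a$ involved equal the $r$-th fundamental coweight.
 The variety $O$ is independent of $(z_1,\ldots,z_N)$, and the forms depend continuously on these parameters.
 The space of distinct parameters is connected, so the integers $\kappa_{ab},\kappa_a$ do not depend on them.
 Exchanging $z_a$ with $z_b$, together with the $a$-th and $b$-th factors of $Z$, leaves all the forms unchanged up to the ordering sign in $\Omega$ and $\Omega'$.
 Therefore $\kappa_{ab}=-\kappa_{ab}$ and $\kappa_a=\kappa_b$, and all these integers vanish.
\end{proof}

This completes the proof of Proposition \ref{Prop:forms}, and hence of Theorem \ref{Thm:main}.

\subsection{The quiver in types $D$ and $E$}\label{sub:quiver}

In every type, (\ref{eq:column}) and (\ref{eq:contraction}) give
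\begin{equation}\label{eq:standard}
 \hy_k\doteq\frac{D_{k^+}M^\circ_{k^-}}{D_{k^-}M^\circ_k}
\end{equation}
for mutable $x_k$.
Setting $p_j=1$, we obtain the usual exchange matrix of the reduced word \cite{BFZ,GLS2}.
We now determine the remaining entries for $R^r$ in the simply-laced nonminuscule case.

Let $\fg_0$ be of type $D$ or $E$, with Coxeter number $h$.
Let $N=1$, let $\gl$ be fundamental and not minuscule, and let $y$ be the longest element of $W_0$.
There is a single $p_j$, which we denote by $p$.
Define $r$ by $\langle\mu,\ga_r\rangle=-1$.
Choose $j_1=r,j_2,\ldots,j_{h-1}$ so that every $\gamma_m=\ga_{j_1}+\cdots+\ga_{j_m}$ is a root of $\fg_0$.
Then $\gamma_{h-1}=\theta$, and $j_{h-1}$ is the unique neighbor of $0$.
Write $t_\mu=w\sigma$, where $\sigma$ is a diagram automorphism.

\begin{Prop}
 The element $w$ has a reduced word ending with $\sigma(j_{h-1}),\ldots,\sigma(j_1)$.
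 For such a word, let $a$ be the last position of $\sigma(0)$, let $b$ be the first position of $\sigma(j_{h-1})$ after $a$, and set $c=\ell-h+2$.
 Then $p$ is mutable, the mutable part of the exchange matrix is skew-symmetric, and
 \[ \hy_p\doteq\frac{x_bx_\ell}{x_ax_c}. \]
\end{Prop}

\begin{proof}
 Set $v'=s_{j_2}\cdots s_{j_{h-1}}$ and $v=s_rv'$.
 We have $v'^{-1}\ga_r=\theta$, and comparing heights shows that the expression of $v'$ is reduced.
 For $m\ge2$ the positive root $\beta_m=s_{j_2}\cdots s_{j_{m-1}}\ga_{j_m}$ satisfies $(\beta_m,\ga_r)=(\ga_{j_m},\gamma_{m-1})=-1$.
 So the inversions of $v$ are $\ga_r$ and the $\beta_m+\ga_r$, and $t_\mu$ makes all of them negative.
 This gives the required word.

 With $\mu'=s_r\mu$ we have $t_\mu=t_{\mu'}s_{\gd-\ga_r}s_r$, and hence $t_\mu v=t_{\mu'}v's_0$.
 Since $t_\mu$ and $t_{\mu'}$ have equal length,
 \begin{equation}\label{eq:word}
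  \big(i_1,\ldots,i_{c-1},\sigma(0),\sigma(j_{h-1}),\ldots,\sigma(j_2)\big)
 \end{equation}
 is a reduced word for $\mu'$.
 Let $p'$ be the Pl\"ucker coordinate attached to $\mu'$.
 The functions $p'/p$ and $\bar D_\ell$ on $U$ both have the weight of the coordinate of the root $\ga_r-\gd$, for the maximal torus of $G$.
 This weight space is one-dimensional, so $x_\ell\doteq p'$.

 If $\tau_i$ has scaling degree one, then its weight is minuscule or zero. Hence $p$ is mutable.
 Since $\gD_{w\gL_{\sigma(0)}}\doteq p$, the position $a$ exists, and $p\doteq D_{a^+}$ is the $c$-th minor of the word (\ref{eq:word}).
 Apply Proposition \ref{Prop:forms} (i) to this word.
 It shows that $p$ divides no other $\gD_{w_k\gL_i}$ with $k<c$.
 In particular $D_a=x_a$, $D_b=x_b$ and $D_c=x_c$.

 Lemma \ref{Lem:exchange} for $w_a$ and $w_{c-1}$ now gives $x_ax_c\doteq x_bx_\ell$ on $\dv p$.
 By the last assertion of Proposition \ref{Prop:criterion}, $\hy_p\doteq(x_bx_\ell/x_ax_c)^{\pm1}$.
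 For $\xi=p\,\partial/\partial p$, taken at fixed $x_k$, we have $n_a=1$ and $n_{a^-}=0$.
 By (\ref{eq:difference}), the coefficient of $\dlog x_a$ in $\iota_\xi\omega$ is $-2$.
 This fixes the sign and shows that $d_p=2$.
 All the other $d_k$ equal $2$ by (\ref{eq:contraction}).
\end{proof}

For instance, for the middle node of $D_4^{(1)}$ we can take the word $(0,2,1,3,4,2,1,3,4,2)$.
Then $x_1,\ldots,x_5$ are frozen, and $x_6,\ldots,x_{10},p$ are mutable.
After rescaling, the mutation of $p$ is $(\tau_2x_{10}+\tau_0x_6)/p$.

\end{document}
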